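# The shock of the Hammersley process to exponential precision: variance, cumulants and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Start the Hammersley process from Poisson densities $\rho<\lambda$ to the left and right of the origin. Let $Z(t)$ be the second-class particle started at $0$. Pimentel and de Souza proved a central limit theorem for $Z(t)$ and found its variance up to an error $O(t^{2/3})$. We show that this error converges to the constant $-2\lambda\rho/(\lambda-\rho)^4$, and we compute the next term, which is exponentially small. We determine all cumulants and the distribution function up to exponentially small errors. We also prove a full large deviation principle. Its rate function is explicit and has two phase transitions, and the stationary case $\rho=\lambda$ is included.

## 1. Introduction

The Hammersley process is driven by a unit Poisson process on $\mathbb R\times(0,\infty)$. At each of its points $(x,t)$, the nearest particle to the right of $x$ jumps to $x$. We start from a Poisson configuration of density $\rho$ on $(-\infty,0)$ and $\lambda$ on $(0,\infty)$. Adding a particle at $0$ creates one discrepancy, the *second-class particle*, whose position at time $t$ is $Z(t)\ge0$. For $\rho<\lambda$ it marks the shock. Put
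$$\delta=\lambda-\rho,\qquad q=\frac\rho\lambda,\qquad v_0=\frac1{\lambda\rho},\qquad \tau=\delta v_0t,\qquad F_t(x)=\mathbb P(Z(t)\le x).$$

### Previous results

Following the work of Ferrari and Fontes [FF] on the exclusion process, Pimentel and de Souza [PS] proved a central limit theorem for $Z(t)$, together with
$$\mathbb EZ(t)=v_0t,\qquad \operatorname{Var}Z(t)=\frac{2t}{\lambda\rho\delta}+O(t^{2/3}).\tag{1.1}$$
To my knowledge this is the best established result. The earlier preprint [CFP] obtained the mean and asserted (1.1) with no error term. That variance assertion is incorrect; see the remark in Section 2.

Later work gives limit laws for shocks in related models [FGN, FN, DS] and an exact duality formula for the second-class particle in ASEP [BD]. Derrida and Evans [DE] used the Bethe ansatz to compute large deviations of a second-class particle in TASEP on a finite ring. For the present model I know of no earlier result on higher cumulants, on the rate in the central limit theorem, or on the large deviation rate function.

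### New results

For $\rho<\lambda$ define
$$\gamma=\frac{(\sqrt\lambda-\sqrt\rho)^4}{\lambda\rho\,\delta},\qquad C_*=\frac{\delta\,(\lambda\rho)^{5/2}(\sqrt\lambda+2\sqrt\rho)^2(2\sqrt\lambda+\sqrt\rho)^2}{8\pi(\sqrt\lambda-\sqrt\rho)^{14}}.$$
All asymptotics are as $t\to\infty$ with $\lambda,\rho$ fixed.

**Theorem 1 (variance and cumulants).** *Let $0<\rho<\lambda$. Then*
$$\operatorname{Var}Z(t)=\frac{2t}{\lambda\rho\delta}-\frac{2\lambda\rho}{\delta^4}+(C_*+o(1))\,t^{-3}e^{-\gamma t}.\tag{1.2}$$
*For each $k\ge1$, the $k$-th cumulant of $Z(t)$ equals*
$$\frac{k!\,t}{\lambda\rho\,\delta^{k-1}}+(k-1)!\,\frac{\delta^k-\lambda^k-(-\rho)^k}{\delta^{2k}}+O\big(e^{-\gamma t+o(t)}\big).\tag{1.3}$$

Let $N,N'$ be independent unit-rate Poisson processes. For $x\ge0$ put $S=N(\delta x)-N'(\tau)$ and
$$G_t(x)=\mathbb P(S\ge0)+\beta\big(\mathbb P(S=0)-\mathbb P(S=-1)\big),\qquad \beta=\lambda\rho/\delta^2.$$
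For $0<\rho\le\lambda$ put
$$I(v)=\begin{cases}\rho^{-1}\big(1-(\rho^2v)^{1/3}\big)^3,&0\le v\le\rho/\lambda^3,\\[2pt] \delta\,(\sqrt v-\sqrt{v_0})^2,&\rho/\lambda^3\le v\le\lambda/\rho^3,\\[2pt] \lambda^{-1}\big((\lambda^2v)^{1/3}-1\big)^3,&v\ge\lambda/\rho^3.\end{cases}$$

**Theorem 2 (distribution).** *Let $0<\rho<\lambda$.*

*(a) $\sup_{x\ge0}|F_t(x)-G_t(x)|=e^{-\gamma t+o(t)}$.*

*(b) On each compact subset of $(\rho/\lambda^3,\lambda/\rho^3)$ we have $F_t(vt)-G_t(vt)=O(e^{-t(I(v)+\varepsilon)})$ uniformly, for some $\varepsilon>0$. For $v\ne v_0$ in this interval and $u=\sqrt{v_0/v}$,*
$$\min\{F_t(vt),1-F_t(vt)\}\sim\frac{u}{|u-1|}\,\frac{(1-qu)(1-q/u)}{(1-q)^2}\,\frac{e^{-tI(v)}}{\sqrt{4\pi\tau/u}}.$$

*(c) With $\varphi$ the standard normal density, uniformly in $y\in\mathbb R$,*
$$F_t\big(v_0t+y\sqrt{2\tau}/\delta\big)=\int_{-\infty}^y\varphi+\frac{(1-y^2)\varphi(y)}{\sqrt{8\tau}}+O(1/t).$$

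**Theorem 3 (large deviations).** *Let $0<\rho\le\lambda$. Then $Z(t)/t$ satisfies the large deviation principle on $[0,\infty)$ with speed $t$ and good rate function $I$.*

For $\rho<\lambda$, the function $I$ is $C^1$ but not $C^2$ at the two junctions. For the stationary process of density one, $I(v)=|v^{1/3}-1|^3$.

### Method

The event $\{Z(t)\le x\}$ compares two last passage times, as in the competition-interface approach (compare [FN]). We compute their joint law by conditioning on the Robinson–Schensted shape of the points they share. Without a cutoff on the first row of this shape, the formula would give exactly $G_t$. We control the cutoff by an exact $L^2$ identity and by the Borodin–Okounkov formula.

The law of the maximum of the two passage times is due to Baik and Rains [BR]. Le Doussal [LD] studied a scaling limit of their joint law by a non-rigorous replica method.

## 2. Reduction to last passage percolation

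Fix $x,t>0$ and write
$$c=\sqrt{t/x},\qquad h_n(z)=xz-t/z-n\log z,\qquad E_n=e^{h_n(\rho)-h_n(\lambda)}=e^{-\delta x-\tau}q^{-n}.$$
When $z$ is complex, $n$ is an integer. The symbol $\oint$ denotes the average over a circle centred at $0$, that is, integration against $dz/(2\pi\mathrm iz)$. For $y>0$,
$$h_n(ye^{\mathrm i\alpha})-h_n(y)=-(xy-t/y)(1-\cos\alpha)+\mathrm i\big((xy+t/y)\sin\alpha-n\alpha\big).\tag{2.1}$$
In particular,
$$|e^{h_n(z)}|\le e^{h_n(|z|)}\ \text{ if }|z|\ge c,\qquad |e^{-h_n(w)}|\le e^{-h_n(|w|)}\ \text{ if }|w|\le c.\tag{2.2}$$
The constants $C,\varepsilon>0$ may change from line to line. They do not depend on $t$ or $n$. They are uniform when $c$ and the radii stay in compact subsets of the stated ranges.

In $[0,x]\times[0,t]$ take three independent Poisson processes:

- *bulk points* of intensity $1$;
- *sources* of intensity $\lambda$ on the bottom side;
- *sinks* of intensity $1/\rho$ on the left side.

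A chain is a set that is totally ordered coordinatewise. Let $L^0$, $L^+$, $L^-$ be the largest size of a chain using, respectively, bulk points only, bulk points and sources, and bulk points and sinks. Reflection in the diagonal gives the symmetry
$$(x,t,\lambda,\rho,L^+,L^-)\longleftrightarrow(t,x,1/\rho,1/\lambda,L^-,L^+).\tag{2.3}$$

We use two consequences of the Burke theorem of Cator and Groeneboom [CG]. In the stationary process of density $\rho$, particles cross the origin at the times of a Poisson process of intensity $1/\rho$. Also, when $\lambda=\rho$, the variable $\max(L^+,L^-)$ minus the number of sources is Poisson with mean $t/\rho$.

**Lemma 1.** $F_t(x)=\mathbb P(L^+\ge L^-)$.

*Proof.* Let $M$ be the right-continuous counting function of the initial configuration, with $M(0)=0$. By [AD], the configuration at time $t$ has counting function
$$x\mapsto\sup_{y\le x}\big\{M(y)+\text{largest size of a chain of driving points in }(y,x]\times(0,t]\big\}.$$
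Let $H^+$ and $H^-$ be the suprema over $0\le y\le x$ and over $y<0$. Adding a particle at $0$ lowers $M(y)$ by one for $y<0$. It therefore changes $\max(H^+,H^-)$ into $\max(H^+,H^--1)$. This change equals $-\mathbf 1\{x<Z(t)\}$, so $Z(t)\le x$ exactly when $H^+\ge H^-$.

Clearly $H^+=L^+$. Splitting a chain at the vertical axis gives $H^-=L^-$, where the sinks are the times at which particles cross the origin. These times depend only on the data in the left half-plane. They are therefore independent of the sources and bulk points, and are Poisson of intensity $1/\rho$. ∎

The next bound uses the exponential identity of Rains [R], with the change-of-measure proof of Emrah, Janjigian and Seppäläinen [EJS].

**Lemma 2.** *For $z\ge\lambda'\ge\lambda$ and real $n$,*
$$\mathbb P(L^+\ge n)\le e^{h_n(z)-h_n(\lambda')}.\tag{2.4}$$
*Moreover $1-F_t(x)\le2e^{-\varepsilon x}$ for $x\ge Ct$.*

*Proof.* Raise the source intensity to $\lambda'$, take sinks of intensity $1/z$, and put $L=\max(L^+,L^-)$. Changing the measure so that the sources have intensity $z$, and then applying the Burke theorem, gives
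$$\mathbb E(z/\lambda')^{L}=e^{(z-\lambda')x}\,e^{(t/z)(z/\lambda'-1)}=e^{h_0(z)-h_0(\lambda')}.$$
Markov's inequality yields (2.4).

By (2.3), $\mathbb P(L^-\ge n)\le e^{h_n(\rho')-h_n(w)}$ for $0<w\le\rho'\le\rho$. Taking $\rho'=\min(\rho,\lambda/4)$ and $w=\rho'/e$ gives $\mathbb P(L^-\ge\lambda x/2)\le e^{-\lambda x/4+Ct}$. Since $L^+$ is at least the number of sources, $\mathbb P(L^+\le\lambda x/2)\le e^{-\varepsilon x}$. Now apply Lemma 1. ∎

**Remark on [CFP].** By Lemma 1, $F_t(x)$ increases with $\lambda$. So for fixed $t$ and $\rho$, $\mathbb EZ(t)^2$ is at most its value at $\lambda=\rho$, which is finite by Lemma 2. But $2t/(\lambda\rho\delta)\to\infty$ as $\lambda\downarrow\rho$, so this expression cannot be the exact variance. The proof of Proposition 1 in [CFP] treats outputs of two *different* coupled stationary processes as uncorrelated, which the Burke theorem does not imply.

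## 3. The joint law of the passage times

### Facts about Schur functions

Write $\mathsf s_\mu$ for Schur functions and $f^\mu$ for the number of standard tableaux of shape $\mu$. Write $\mu\prec\nu$ when $\nu/\mu$ is a horizontal strip. A specialization $A$ is determined by its power sums $\mathsf p_k(A)$.

Suppose that $|\mathsf p_k(A)|y^k+|\mathsf p_k(B)|y^{-k}$ decays exponentially for some $y>0$. The Cauchy identity [M, I.4] states that
$$\sum_\mu\mathsf s_\mu(A)\mathsf s_\mu(B)=\mathcal Z:=\exp\sum_{k\ge1}\frac{\mathsf p_k(A)\mathsf p_k(B)}k.$$
On $|\zeta|=y$ put
$$\Phi(\zeta)=\exp\sum_{k\ge1}\frac{\mathsf p_k(A)\zeta^k-\mathsf p_k(B)\zeta^{-k}}k,\qquad a_l=\oint\frac{\Phi(\zeta)}{\zeta^{l}},\qquad b_l=\oint\frac{\omega^l}{\Phi(\omega)}.$$
The Borodin–Okounkov formula [BO], in its Schur function form, states that for $n\ge0$,
$$\sum_{\mu_1\le n}\mathsf s_\mu(A)\mathsf s_\mu(B)=\mathcal Z\,\det(1-K)_{i,j\ge n},\qquad K(i,j)=\sum_{l\ge1}a_{i+l}b_{j+l}.\tag{3.1}$$
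The determinant is given by its Fredholm series.

We use the specializations
$$\mathsf p_k(X)=x\mathbf 1_{k=1},\qquad \mathsf p_k(A_z)=\mathsf p_k(X)+\lambda^{-k}-z^{-k},$$
$$\mathsf p_k(T)=t\mathbf 1_{k=1},\qquad \mathsf p_k(B_w)=\mathsf p_k(T)+\rho^k-w^k.$$
Thus $\mathsf s_\mu(X)=x^{|\mu|}f^\mu/|\mu|!$. The Robinson–Schensted shape $\mu$ of the bulk points has law $e^{-xt}\mathsf s_\mu(X)\mathsf s_\mu(T)$, and $\mu_1=L^0$. Define
$$U_z=e^{t/z-t/\lambda}\,\frac{\mathsf s_\mu(A_z)}{\mathsf s_\mu(X)},\qquad V_w=e^{x(w-\rho)}\,\frac{\mathsf s_\mu(B_w)}{\mathsf s_\mu(T)},\qquad D_n(z,w)=\mathbb E[U_zV_w;\ \mu_1\le n].$$
Note that $U_\lambda=1$, and that $D_n=0$ for $n<0$.

The series defining $D_n$ converges absolutely and locally uniformly on $\{|w|<|z|\}$. To see this, note that the generating functions of the elementary symmetric functions of $A_z$ and $B_w$ are
$$e^{x\zeta}\frac{1+\zeta/\lambda}{1+\zeta/z}\qquad\text{and}\qquad e^{t\zeta}\frac{1+\rho\zeta}{1+w\zeta}.$$
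For $|w|<r<s<|z|$ and $\mu_1\le n$, the $n\times n$ dual Jacobi–Trudi determinant then gives $|\mathsf s_\mu(A_z)\mathsf s_\mu(B_w)|\le C_n(r/s)^{|\mu|}$. So $D_n$ is holomorphic on $\{|w|<|z|\}$. The same argument shows that $D_n(\lambda,w)=\mathbb E[V_w;\mu_1\le n]$ is entire in $w$.

### The formula

**Proposition 3.** *Let $\lambda,\rho>0$. For integers $m,n$ and circles with $|w|<|z|$,*
$$\mathbb P(L^+=m,\,L^-=n)=\oint\!\!\oint e^{h_m(z)-h_m(\lambda)+h_n(\rho)-h_n(w)}D_{\min(m,n)}(z,w).\tag{3.2}$$
*For integers $k\le n$ and any circle,*
$$\mathbb P(L^0\le k,\,L^-=n)=\oint e^{h_n(\rho)-h_n(w)}D_k(\lambda,w).\tag{3.3}$$

*Proof.* Rotate the rectangle by $180^\circ$, so that the sources lie on the top side and the sinks on the right side. Read the abscissae of the bulk points from bottom to top, followed by the sources from left to right. The Robinson–Schensted shape $\nu$ of this word has $\nu_1=L^+$.

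Thus $L^+$ is a function of the sources, the set of bulk abscissae, and the insertion tableau of the bulk permutation. Inverting a permutation exchanges its two tableaux. So $L^-$ is a function of the sinks, the set of bulk ordinates, and the recording tableau. It follows that $L^+$ and $L^-$ are conditionally independent given $\mu$.

Given $k$ bulk points and $l$ sources, the word standardizes to a uniform choice among the $(k+l)!/l!$ permutations whose last $l$ entries increase. By the row bumping lemma, these are the permutations whose recording tableau has $k+1,\dots,k+l$ in a horizontal strip, from left to right. Exactly $f^\nu f^\mu$ of them give a pair $\mu\prec\nu$. Hence
$$\mathbb P(\mu,\nu)=e^{-xt-\lambda x}\frac{(xt)^k}{k!}\frac{(\lambda x)^l}{(k+l)!}f^\nu f^\mu,\qquad \mathbb P(\nu\mid\mu)=e^{-\lambda x}\lambda^{|\nu|-|\mu|}\frac{\mathsf s_\nu(X)}{\mathsf s_\mu(X)}.$$

For $m\ge\mu_1$, the shapes $\nu\succ\mu$ with $\nu_1=m$ are the $(m,\hat\nu)$ with $\hat\nu\prec\mu$. Bernstein's formula [M, I.5, Example 29] is the first-row expansion of the Jacobi–Trudi determinant. It gives
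$$\mathsf s_{(m,\hat\nu)}(X)=\oint z^{-m}e^{xz}\,\mathsf s_{\hat\nu}(X_z),\qquad \mathsf p_k(X_z)=\mathsf p_k(X)-z^{-k}.$$
The branching rule gives $\sum_{\hat\nu\prec\mu}\lambda^{|\hat\nu|-|\mu|}\mathsf s_{\hat\nu}(X_z)=\mathsf s_\mu(A_z)$. Therefore
$$\mathbb P(L^+=m\mid\mu)=\mathbf 1_{\mu_1\le m}\oint e^{h_m(z)-h_m(\lambda)}U_z.$$
By (2.3),
$$\mathbb P(L^-=n\mid\mu)=\mathbf 1_{\mu_1\le n}\oint e^{h_n(\rho)-h_n(w)}V_w.$$
Averaging over $\mu$ proves both formulas. ∎

### Two estimates for the cutoff

**Lemma 4.** *If $\max(\rho,|w|)<c<\min(\lambda,|z|)$, then $|D_n(z,w)|\le C$ for all $n$. If $\rho<r<c$, then for all integers $n$,*
$$\mathbb P(L^-\le n)\le Ce^{h_n(\rho)-h_n(r)}.\tag{3.4}$$

*Proof.* Since $\mathsf s_\mu(T)/\mathsf s_\mu(X)=c^{2|\mu|}$, the Cauchy identity gives, for $c<\min(\lambda,|z|)$,
$$\mathbb E|U_z|^2=e^{-xt}\,|e^{t/z-t/\lambda}|^2\sum_\mu c^{2|\mu|}|\mathsf s_\mu(A_z)|^2=\exp\sum_{k\ge1}\frac{|(c/\lambda)^k-(c/z)^k|^2}k.$$
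In the same way, for $\max(\rho,|w|)<c$,
$$\mathbb E|V_w|^2=\exp\sum_{k\ge1}\frac{|(\rho/c)^k-(w/c)^k|^2}k.$$
The first claim follows by Cauchy–Schwarz. The second identity alone bounds $D_n(\lambda,w)$ on $|w|=r$. Then (3.3) and (2.2) give $\mathbb P(L^-=n)\le Ce^{h_n(\rho)-h_n(r)}$. Summing a geometric series gives (3.4). ∎

From now until Section 6 assume $\rho<\lambda$. Suppose $\max(\rho,|w|)<\min(\lambda,|z|)$. Then (3.1) reads
$$D_n=R\,\det(1-K)_{i,j\ge n},\qquad R(z,w)=\frac{(\lambda-w)(z-\rho)}{\delta\,(z-w)}.$$
Up to a constant factor that cancels in $K$,
$$\Phi(\zeta)=e^{h_0(\zeta)}\,g(\zeta)\,\frac{z-\zeta}{\zeta-w},\qquad g(\zeta)=\frac{\zeta-\rho}{\lambda-\zeta}.\tag{3.5}$$
We may compute $a_l$ on any circle with $|w|<|\zeta|<\lambda$, and $b_l$ on any circle with $\rho<|\omega|<|z|$. For $n\in\mathbb Z$ put
$$\Theta_n=\sum_{i\ge n}K(i,i)=\sum_{l>n}(l-n)a_lb_l.$$

**Lemma 5.** *Let $0<r<s$ and $\eta_n=e^{h_n(s)-h_n(r)}$. Suppose that $|a_l|\le Ce^{h_l(s)}$ and $|b_l|\le Ce^{-h_l(r)}$ for all $l>n$. Then $|\Theta_n|\le C\eta_n$. If also $\eta_n\le1$, then*
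$$|D_n-R|\le C|R|\eta_n,\qquad |D_n-R+R\Theta_n|\le C|R|\eta_n^2.$$

*Proof.* The condition $\eta_n\le1$ forces $n>0$. The matrix $\tilde K(i,j)=(rs)^{(i-j)/2}K(i,j)$ has the same principal minors as $K$, and
$$|\tilde K(i,j)|\le C\eta_n(r/s)^{(i+j-2n)/2}\qquad(i,j\ge n).$$
So the absolute values of its entries sum to at most $C\eta_n$. A determinant is bounded by the product of the $\ell^1$ norms of its rows. Hence the $k$-th term of the Fredholm series is at most $(C\eta_n)^k/k!$ in absolute value. ∎

### The main term

For $j\in\{0,1\}$ and a function $H(z,w)$, write
$$\mathcal J_n[H]=E_n\oint\!\!\oint e^{h_n(z)-h_n(w)}\frac{(\lambda/z)^j}{1-\lambda/z}\,H(z,w),\qquad |w|<|z|\ne\lambda.$$
Sum (3.2) over $m\ge n+j$ with $|z|>\lambda$. If the $z$-circle is then moved inside $\lambda$, the residue is $\mathbb P(L^-=n)$, by (3.3). Thus
$$\mathbb P(L^+\ge n+j,\,L^-=n)=\mathcal J_n[D_n]+\mathbf 1_{|z|<\lambda}\,\mathbb P(L^-=n).\tag{3.6}$$

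If $f$ is holomorphic in an annulus containing the $w$-circle and a point $w_1$, its Laurent expansion gives
$$\sum_{n\in\mathbb Z}\oint f(w)(w/w_1)^n=f(w_1).\tag{3.7}$$
The dependence of $\mathcal J_n[R]$ on $n$ is through $(w/(qz))^n$. Apply (3.7) with $w_1=qz$ and put $z=\lambda\xi$. This gives
$$\sum_{n\in\mathbb Z}\mathcal J_n[R]=\oint\chi(\xi)\frac{\xi^{-j}}{1-1/\xi}=G^{(j)}-\mathbf 1_{|z|<\lambda}.\tag{3.8}$$
Here
$$\chi(\xi)=e^{\delta x(\xi-1)+\tau(1/\xi-1)}\frac{(1-q\xi)(1-q/\xi)}{(1-q)^2}=\mathbb E[\xi^S]\,(1+2\beta-\beta\xi-\beta/\xi),$$
and $G^{(j)}$ is the sum of the coefficients of $\xi^i$ in $\chi$ over $i\ge j$. In particular,
$$G^{(0)}=(1+2\beta)\mathbb P(S\ge0)-\beta\mathbb P(S\ge1)-\beta\mathbb P(S\ge-1)=G_t(x).\tag{3.9}$$
Combining (3.6) and (3.8), for either position of the $z$-circle,
$$\mathbb P(L^+-L^-\ge j)-G^{(j)}=\sum_{n\in\mathbb Z}\mathcal J_n[D_n-R].\tag{3.10}$$

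## 4. Proof of Theorem 1 and of Theorem 2(a), (c)

In this section $j=0$. Put
$$c_0=\sqrt{\lambda\rho},\qquad\kappa=q^{-1/4},\qquad\sigma=\kappa-\kappa^{-1},\qquad c_*=\frac\delta{2\sigma}=c_0\,\frac{\kappa+\kappa^{-1}}2,\qquad x_*=\frac t{c_*^2}.$$
Then $\lambda=c_0\kappa^2$, $\rho=c_0\kappa^{-2}$ and $c_0<c_*<c_0\kappa$. Direct computation gives
$$\gamma=\frac\delta{c_0^2}-\frac{2\sigma}{c_*}=\frac\delta{c_0^2}\Big(\frac{\kappa^2-1}{\kappa^2+1}\Big)^2.\tag{4.1}$$

For $y\in(c_0/\kappa,c_0\kappa)$, let $\langle\cdot\rangle$ denote the Haar average over the three-dimensional torus
$$|z|=|\zeta|=y\kappa,\qquad|w|=|\omega|=y/\kappa,\qquad w\omega=qz\zeta.$$
With $\Pi=(z-w)(z-\omega)(\zeta-w)(\zeta-\omega)$, define
$$W(x)=\frac{e^{-\delta x-\tau}}{4\delta}\Big\langle e^{h_0(z)+h_0(\zeta)-h_0(w)-h_0(\omega)}\,\frac{g(z)g(\zeta)}{g(w)g(\omega)}\,\frac{z\zeta w\omega\,(z-\zeta)^2(w-\omega)^2}{\Pi^2}\Big\rangle.$$
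By Cauchy's theorem in the common scale of the four variables, $W$ does not depend on $y$.

**Proposition 6.** *Let $\rho<r<c<s<\lambda$, and put*
$$p=\frac{\log(\lambda/\rho)}{\log(s/r)}>1,\qquad\Psi(r,s)=-\delta x-\tau+p\,\big(h_0(s)-h_0(r)\big).$$

*(i) If $p<2$, then $|F_t(x)-G_t(x)|\le Ce^{\Psi(r,s)}$.*

*(ii) If $2<p<3$, then $|F_t(x)-G_t(x)-W'(x)|\le Ce^{\Psi(r,s)}$.*

*Proof.* Take $|z|=|\zeta|=s$ and $|w|=|\omega|=r$. By (2.2) and (3.5), the coefficient bounds of Lemma 5 hold for every $l$. Use Lemma 5 when $\eta_n\le1$. When $\eta_n>1$, use Lemma 4 and $|\Theta_n|\le C\eta_n$. For all $n\in\mathbb Z$ this gives
$$|\mathcal J_n[D_n-R]|\le CE_n\min(\eta_n,\eta_n^2),\qquad|\mathcal J_n[D_n-R+R\Theta_n]|\le CE_n\min(\eta_n^2,\eta_n^3).$$
Now $E_n\eta_n^p=e^{\Psi(r,s)}$ for every $n$, and $\eta_n$ is a geometric sequence of ratio $r/s$. So
$$\sum_nE_n\min(\eta_n^k,\eta_n^{k+1})\le Ce^{\Psi(r,s)}\qquad\text{whenever }k<p<k+1.$$
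With (3.10) this proves (i). It also proves (ii), once we show that $\sum_n\mathcal J_n[-R\Theta_n]=W'(x)$.

Insert the integrals for $a_l$ and $b_l$, and use $\sum_{l\ge1}l(\omega/\zeta)^l=\zeta\omega/(\zeta-\omega)^2$. Then $\mathcal J_n[-R\Theta_n]$ is the fourfold circle average of
$$\frac{E_n}\delta\,e^{h_n(z)+h_n(\zeta)-h_n(w)-h_n(\omega)}\,\frac{g(z)g(\zeta)}{g(w)g(\omega)}\,\frac{z\zeta w\omega\,(z-\zeta)(\omega-w)}\Pi\cdot\frac{1-\rho/w}{\zeta-\omega}.$$
Move the radii to $y\kappa$ and $y/\kappa$; no pole is crossed. By (3.7), summing over $n$ restricts the average to the torus $w\omega=qz\zeta$.

That torus is invariant under $z\leftrightarrow\zeta$ and under $w\leftrightarrow\omega$. The product of all factors but the last is antisymmetric under each swap. We may therefore replace the last factor by its antisymmetrization.

Antisymmetrizing it in $z,\zeta$ gives $\frac{z-\zeta}{2\Pi}(1-\rho/w)(z-w)(\zeta-w)$. Antisymmetrizing this in $w,\omega$ gives
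$$\frac{(z-\zeta)(w-\omega)}{4\Pi}\Big(w+\omega-z-\zeta-\rho+\frac{\rho z\zeta}{w\omega}\Big)=\frac{(z-\zeta)(\omega-w)}{4\Pi}\,(z+\zeta-w-\omega-\delta),$$
since $\rho z\zeta/(w\omega)=\lambda$ on the torus. The last bracket is the $x$-derivative of the exponent in $W$. ∎

### Localizing the error

Fix a compact interval in $(c_0/\kappa,c_0\kappa)$ with $c_*$ in its interior. Let $J$ be the corresponding interval of values $x=t/c^2$. We claim that
$$\sup_{x\ge0}|F_t-G_t|\le e^{-\gamma t+o(t)},\qquad\int_{[0,\infty)\setminus J}x^k|F_t-G_t|\,dx=O(e^{-(\gamma+\varepsilon)t})\quad(k\ge0).\tag{4.2}$$

By (4.1), the quantity $\delta(1/c-1/c_0)^2$ exceeds $\gamma$ both at $c=c_0/\kappa$ and at $c=\lambda$. Choose $c_1\in(c_0/\kappa,c_0)$ and $c_2\in(c_0\kappa,\lambda)$ at which it still exceeds $\gamma$.

*The range $c_1\le c\le c_2$.* Fix $y_2$ with $\max(c_*,c_2/\kappa)<y_2<c_0\kappa$, and put $y=\min(c,y_2)$. The radii $r=y/\kappa$ and $s=y\kappa$ satisfy $\rho<r<c<s<\lambda$ and $p=2$. By (4.1),
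$$\frac{\Psi(r,s)}t+\gamma=2\sigma\,(y-c_*)\Big(\frac1{c^2}-\frac1{yc_*}\Big).$$
This is continuous in $c$, zero at $c=c_*$, and negative elsewhere. Increase $s$ by an arbitrarily small fixed factor, so that $p<2$. Proposition 6(i) then gives both claims on this range.

*The ranges $c\ge c_2$ and $c\le c_1$.* By (3.9), $|G_t|\le C\,\mathbb P(S\ge-1)$ and $|1-G_t|\le C\,\mathbb P(S\le0)$. Both probabilities are monotone in $x$. At $c=c_2$ and $c=c_1$ respectively, Chernoff's inequality bounds them by
$$Ce^{-(\sqrt{\delta x}-\sqrt\tau)^2}=Ce^{-t\delta(1/c-1/c_0)^2}=O(e^{-(\gamma+\varepsilon)t}).$$
By the previous paragraph, $F_t$ at $c_2$ and $1-F_t$ at $c_1$ are also $O(e^{-(\gamma+\varepsilon)t})$. Monotonicity of $F_t$ gives $|F_t-G_t|=O(e^{-(\gamma+\varepsilon)t})$ throughout both ranges.

Finally, $|F_t-G_t|\le Ce^{-\varepsilon x}$ for $x\ge Ct$, by Lemma 2 and Chernoff's inequality. This proves (4.2).

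### Cumulants

Let $Y_i$ be a sum of $(N'(\tau)+i)_+$ independent exponential variables of rate $\delta$. Then $\mathbb P(S\ge i)=\mathbb P(Y_i\le x)$. By (3.9), for $|\theta|<\delta$,
$$\int_{[0,\infty)}e^{\theta x}\,dG_t(x)=\mathcal M(\theta)-\frac{\beta\theta}\delta e^{-\tau},\qquad\mathcal M(\theta)=e^{\tau\theta/(\delta-\theta)}\,\frac{(1+\rho\theta/\delta^2)(1-\lambda\theta/\delta^2)}{1-\theta/\delta}.$$
Since $\tau/t>\gamma$, integration by parts and (4.2) give, for $k\ge1$,
$$\mathbb EZ(t)^k=\mathcal M^{(k)}(0)-k\int_Jx^{k-1}(F_t-G_t)\,dx+O(e^{-(\gamma+\varepsilon)t}).\tag{4.3}$$
The integral is $O(e^{-\gamma t+o(t)})$. Each $\mathcal M^{(k)}(0)$ is a polynomial in $t$, and cumulants are polynomials in moments. So the $k$-th cumulant is $(\log\mathcal M)^{(k)}(0)+O(e^{-\gamma t+o(t)})$. This is (1.3).

### The third term of the variance

For $x\in J$ and $p\ge2$, the radii $r=cq^{1/(2p)}$ and $s=cq^{-1/(2p)}$ satisfy $\rho<r<c<s<\lambda$, and
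$$\Psi(r,s)=-\delta x-\tau+4p\sinh\Big(\frac{\log(1/q)}{2p}\Big)\sqrt{xt}.$$
This is strictly decreasing in $p$. At $p=2$ it equals
$$-\delta x-\tau+4\sigma\sqrt{xt}=-\gamma t-\delta(\sqrt x-\sqrt{x_*})^2.$$
Hence Proposition 6(ii) with $p=5/2$ gives
$$F_t-G_t=W'+O(e^{-(\gamma+\varepsilon)t})\quad\text{on }J.\tag{4.4}$$

To evaluate $W$, take $y=c$ and write
$$z=c\kappa e^{\mathrm i\alpha_1},\quad\zeta=c\kappa e^{\mathrm i\alpha_2},\quad w=c\kappa^{-1}e^{-\mathrm i\alpha_3},\quad\omega=c\kappa^{-1}e^{-\mathrm i\alpha_4},\qquad\alpha_4=-\alpha_1-\alpha_2-\alpha_3.$$
The exponent inside the average is $\sqrt{xt}\sum_k\big(\sigma\cos\alpha_k+\mathrm i(\kappa+\kappa^{-1})\sin\alpha_k\big)$. Its real part has a unique maximum on the torus, at $\alpha=0$. Its imaginary part vanishes there to third order.

Put $\Lambda=\sigma\sqrt{xt}$ and $\Gamma(c)=g(c\kappa)/g(c/\kappa)$. Near $\alpha=0$, the rational factor in the average is
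$$\Gamma(c)^2\sigma^{-8}(\alpha_1-\alpha_2)^2(\alpha_3-\alpha_4)^2\,(1+O(|\alpha|)).$$
The corresponding Gaussian integral is
$$\int_{\mathbb R^3}e^{-\Lambda(\alpha_1^2+\dots+\alpha_4^2)/2}(\alpha_1-\alpha_2)^2(\alpha_3-\alpha_4)^2\,\frac{d\alpha_1d\alpha_2d\alpha_3}{(2\pi)^3}=\frac2{(2\pi)^{3/2}\Lambda^{7/2}}.$$
Rescale the angles by $t^{-1/2}$ and use dominated convergence. Uniformly on $J$,
$$W(x)\sim\frac{\Gamma(c)^2}{2\delta\sigma^8(2\pi)^{3/2}\Lambda^{7/2}}\,e^{-\gamma t-\delta(\sqrt x-\sqrt{x_*})^2}.\tag{4.5}$$

In particular $W=O(e^{-(\gamma+\varepsilon)t})$ at the endpoints of $J$. Insert (4.4) into (4.3) for $k=1,2$ and integrate by parts:
$$\operatorname{Var}Z(t)=\frac{2\tau}{\delta^2}-\frac{2\lambda\rho}{\delta^4}+2\int_JW\,dx+O(e^{-(\gamma+\varepsilon)t}).$$
At $x=x_*$ we have $\Lambda=2\sigma^2t/\delta$. Also $\int_Je^{-\delta(\sqrt x-\sqrt{x_*})^2}dx\sim2\sqrt{\pi x_*/\delta}$. So (4.5) gives
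$$2\int_JW\,dx\sim\frac{\delta\,\Gamma(c_*)^2}{8\pi\sigma^{14}}\,t^{-3}e^{-\gamma t}.$$
Finally, $c_*\kappa=(\lambda+c_0)/2$ and $c_*/\kappa=(\rho+c_0)/2$. Hence
$$\Gamma(c_*)=\frac{(\sqrt\lambda+2\sqrt\rho)(2\sqrt\lambda+\sqrt\rho)}{c_0},\qquad\sigma^2=\frac{(\sqrt\lambda-\sqrt\rho)^2}{c_0}.$$
The constant is therefore $C_*$. This completes the proof of Theorem 1. ∎

### Theorem 2(a) and (c)

The upper bound in (a) is (4.2). For the lower bound, integrate (4.4) from an endpoint of $J$ to $x_*$. By (4.5) the result is $e^{-\gamma t+o(t)}$, while the interval has length $O(t)$.

For (c), Fourier inversion gives, uniformly in $x$,
$$|\mathbb P(S=0)-\mathbb P(S=-1)|\le\int_{-\pi}^\pi|\alpha|\,e^{-\tau(1-\cos\alpha)}\frac{d\alpha}{2\pi}=O(1/t).$$
So $F_t(x)=\mathbb P(Y_0\le x)+O(1/t)$, by (a).

The variable $Y_0$ is compound Poisson, with characteristic function $\exp(\tau\,\mathrm i\theta/(\delta-\mathrm i\theta))$ and cumulants $k!\,\tau/\delta^k$. It satisfies Cramér's condition. Part (c) is now the classical one-term Edgeworth expansion [F, XVI.4], whose proof by the smoothing inequality does not require $\tau$ to be an integer. ∎

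## 5. Proof of Theorem 2(b)

**Proposition 7.** *Let $x=vt$ with $v$ in a compact subset of $(\rho/\lambda^3,v_0)$, and let $j\in\{0,1\}$. Then*
$$\mathbb P(L^+-L^-\ge j)=G^{(j)}+O(e^{-t(I(v)+\varepsilon)}).$$

*Proof.* Here $u=\sqrt{v_0/v}=c/c_0$ lies in $(1,1/q)$. Use (3.10) on the circles $|z|=z_0:=\lambda u$ and $|w|=w_0:=\rho u$. We have $\rho<w_0<c<z_0$ and $w_0<\lambda<z_0$. For every $n$,
$$E_ne^{h_n(z_0)-h_n(w_0)}=e^{\delta x(u-1)+\tau(1/u-1)}=e^{-tI(v)}.\tag{5.1}$$
Put $s=\min(c,\lambda)$, $r=(w_0+s)/2$ and $k=xr+t/r$. Note that $yh_l'(y)=xy+t/y-l$. So $h_k$ is strictly increasing on $(0,r]$, and $h_l$ is strictly decreasing on $[r,c^2/r]$ for every $l\ge k$.

*Terms with $n\ge k$.* The circle $|\omega|=r$ gives $|b_l|\le Ce^{-h_l(r)}$.

For $a_l$, let $s'$ be whichever of $c$ and $c^2/r$ is farther from $\lambda$, and move the circle to $|\zeta|=s'$. The integral over this circle is $O(e^{h_l(s')})$, by (2.2). If $s'>\lambda$, we also cross the pole at $\lambda$, which contributes $O(e^{h_l(\lambda)})$. For $l\ge k$, both contributions are $O(e^{h_l(s)})$ by monotonicity.

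Thus Lemma 5 applies, with
$$\eta_n=e^{h_k(s)-h_k(r)}(r/s)^{n-k}\le e^{-\varepsilon t-\varepsilon(n-k)}.$$
By (5.1), $|\mathcal J_n[D_n-R]|\le Ce^{-tI(v)-\varepsilon t-\varepsilon(n-k)}$.

*Terms with $n<k$.* The event $\{L^+\ge n\}$ is increasing in the Poisson configuration, and $\{L^-\le n\}$ is decreasing. By (3.6), the Harris–FKG inequality, (2.4) and (3.4),
$$0\le\mathcal J_n[D_n]\le\mathbb P(L^+\ge n)\,\mathbb P(L^-\le n)\le CE_ne^{h_n(z_0)-h_n(r)}.$$
Moving the $w$-circle to radius $r$ gives the same bound for $|\mathcal J_n[R]|$. By (5.1), this bound equals
$$Ce^{-tI(v)}e^{h_k(w_0)-h_k(r)}(w_0/r)^{k-n}\le Ce^{-tI(v)-\varepsilon t-\varepsilon(k-n)}.$$
Summing over $n$ finishes the proof. ∎

On the circle $\xi=ue^{\mathrm i\alpha}$, the exponent in $\chi$ equals $-tI(v)-2(\tau/u)(1-\cos\alpha)$. Laplace's method in (3.8) gives
$$G^{(j)}\sim\frac{u^{1-j}}{u-1}\,\frac{(1-qu)(1-q/u)}{(1-q)^2}\,\frac{e^{-tI(v)}}{\sqrt{4\pi\tau/u}}.\tag{5.2}$$
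The prefactor is positive because $1<u<1/q$. The case $j=0$ proves Theorem 2(b) for $v<v_0$.

For $v>v_0$, write $1-F_t(x)=\mathbb P(L^--L^+\ge1)$ and apply the case $j=1$ after the reflection (2.3). The reflection fixes $q$, exchanges $\delta x$ with $\tau$, and sends $u$ to $1/u$. It therefore sends $\chi(\xi)$ to $\chi(1/\xi)$, and $G^{(1)}$ to $1-G_t(x)$. This gives the claims for $v>v_0$.

In a neighbourhood of $v_0$ on which $I<\gamma/2$, the error bound follows from part (a). ∎

## 6. Proof of Theorem 3

Now let $0<\rho\le\lambda$. We show that for $x=vt$, $0<v<v_0$ and $j\in\{0,1\}$,
$$\lim_{t\to\infty}t^{-1}\log\mathbb P(L^+-L^-\ge j)=-I(v).\tag{6.1}$$
For $\rho/\lambda^3<v<v_0$ this follows from Proposition 7 and (5.2). The junction point follows from the neighbouring values, by monotonicity in $x$ for $j=0$; it is not needed below for $j=1$, and we exclude it in that case.

So let $0<v<\rho/\lambda^3$, and put
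$$w_0=(\rho/v)^{1/3},\qquad z_0=w_0^2/\rho.$$
Then $z_0w_0=c^2$ and $\rho\le\lambda<w_0<c<z_0$. For every $n$,
$$h_n(z_0)-2h_n(w_0)+h_n(\rho)=-\frac t\rho\Big(1-\frac\rho{w_0}\Big)^3=-tI(v).\tag{6.2}$$

**Upper bound.** Use Harris–FKG, then (2.4) with $\lambda'=w_0$ and $z=z_0$, and (3.4) with $r=w_0$. By (6.2),
$$\mathbb P(L^+\ge n,\,L^-=n)\le\mathbb P(L^+\ge n)\,\mathbb P(L^-\le n)\le Ce^{-tI(v)}.$$
Sum this over $0\le n\le t^2$. By (2.4), the remaining terms contribute at most $\mathbb P(L^+\ge t^2)\le Ce^{-\varepsilon t^2}$.

**Lower bound.** Let $k=xw_0+t/w_0=xz_0+t/z_0$ and $n=\lfloor k\rfloor$. By (3.3),
$$\mathbb P(L^0=L^-=n)=\oint_{|w|=w_0}e^{h_n(\rho)-h_n(w)}\big(D_n(\lambda,w)-D_{n-1}(\lambda,w)\big).$$
The function $D_n(\lambda,w)=\mathbb E[V_w;\mu_1\le n]$ does not depend on $\lambda$. To evaluate it, we may therefore take $z=\lambda$ to be any number larger than $z_0$. Then $R=1$ and $\Phi(\zeta)=e^{h_0(\zeta)}(\zeta-\rho)/(\zeta-w)$.

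On the circles $|\zeta|=z_0$ and $|\omega|=w_0$, the hypotheses of Lemma 5 hold with $s=z_0$ and $r=w_0$. Since $h_k$ is strictly decreasing on $[w_0,z_0]$, we have $\eta_n=O(e^{-\varepsilon t})$. Hence
$$D_n-D_{n-1}=\sum_{l\ge n}a_lb_l+O(\eta_n^2).$$
By (6.2), up to an error $O(e^{-tI(v)}\eta_n)$, the probability $\mathbb P(L^0=L^-=n)$ equals
$$e^{h_n(\rho)}\oint\!\!\oint\!\!\oint e^{h_n(\zeta)-h_n(w)-h_n(\omega)}\,\frac{\zeta(\zeta-\rho)}{(\zeta-w)(\zeta-\omega)}\cdot\frac{\omega-w}{\omega-\rho}.$$

Symmetrizing in $w,\omega$ replaces the last factor by
$$-\frac{(w-\omega)^2}{2(w-\rho)(\omega-\rho)}.$$
Write $w=w_0e^{\mathrm i\alpha_1}$, $\omega=w_0e^{\mathrm i\alpha_2}$ and $\zeta=z_0e^{\mathrm i\alpha_3}$. The rational part of the integrand is then $(C_1+O(|\alpha|))(\alpha_1-\alpha_2)^2$ near $\alpha=0$, with $C_1>0$.

By (2.1), the exponential has Gaussian decay in all three angles, and its phase is $O(t|\alpha|^3+|\alpha|)$. Rescaling the angles by $t^{-1/2}$ and using dominated convergence gives
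$$\mathbb P(L^0=L^-=n)\sim C_2\,t^{-5/2}e^{-tI(v)},\qquad C_2>0.\tag{6.3}$$

The event in (6.3) depends only on the bulk permutation, the bulk ordinates and the sinks. Condition on these, and let $B$ be the number of bulk points. With conditional probability at least $(1-e^{-\lambda x})/(B+1)$, some source lies to the left of all bulk points. In that case $L^+\ge L^0+1$. Since $\mathbb P(B>t^3)\le Ce^{-t^3}$, we obtain
$$\mathbb P(L^+-L^-\ge1)\ge e^{-tI(v)-O(\log t)}.$$
This proves (6.1).

**Conclusion.** The case $j=0$ gives $t^{-1}\log\mathbb P(Z(t)\le vt)\to-I(v)$ for $0<v<v_0$.

Let $\tilde I$ be the rate function with $(\lambda,\rho)$ replaced by $(1/\rho,1/\lambda)$. The definition of $I$ gives $v\tilde I(1/v)=I(v)$. So the case $j=1$ and (2.3) give $t^{-1}\log\mathbb P(Z(t)>vt)\to-I(v)$ for $v>v_0$, $v\ne\lambda/\rho^3$. Monotonicity in $v$ and continuity of $I$ cover that last point.

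The function $I$ is continuous, strictly decreasing on $[0,v_0]$, and strictly increasing to infinity on $[v_0,\infty)$. A closed set avoiding $v_0$ is contained in two tails, which gives the large deviation upper bound. A small interval on one side of $v_0$ is the difference of two tails with distinct rates, which gives the lower bound for open sets. ∎
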